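# Heat-flow monotonicity of the functional volume product, via marginals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakamura and Tsuji proved that the functional volume product of an even function is nondecreasing along the Fokker–Planck flow. We give a short proof that never differentiates along the flow and does not assume log-concavity. We show that the volume product, normalized by its Gaussian value, cannot decrease when a variable is integrated out. The only non-elementary input is the Prékopa–Leindler inequality. The same argument proves the Laplace-transform version of their theorem.

## 1. Introduction

All functions are nonnegative, measurable, and not almost everywhere zero. Let $\gamma_\beta$ be the density of $N(0,\beta I)$, and let $\gamma=\gamma_1$. For $f\in L^1(\mathbb R^n)$ put

$$
f^\circ(x)=\inf_y \frac{e^{-\langle x,y\rangle}}{f(y)},\qquad v(f)=\int f\int f^\circ .
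$$

The Fokker–Planck flow of $f$ is

$$
f_0=f,\qquad f_t=\big(e^{nt}f(e^t\,\cdot)\big)*\gamma_{1-e^{-2t}}\quad(t>0).
$$

The Ornstein–Uhlenbeck semigroup is $P_sg(x)=(g*\gamma_{1-e^{-2s}})(e^{-s}x)$.

**Theorem 1** (Nakamura–Tsuji [NT1, Theorems 1.2 and 2.1]). *Let $f\in L^1(\mathbb R^n)$ be even.*

*(a) The map $t\mapsto v(f_t)$ is nondecreasing on $[0,\infty)$.*

*(b) For $s>0$, $p=1-e^{-2s}$ and $q=1-e^{2s}$, so is the map $t\mapsto\big\|P_s[(f_t/\gamma)^{1/p}]\big\|_{L^q(\gamma)}^q$.*

Part (a) implies the even functional Blaschke–Santaló inequality of Ball [Bal] and Artstein-Avidan–Klartag–Milman [AKM]. Part (b) implies the improved reverse hypercontractivity and the sharp Laplace transform inequality of [NT1].

### Previous proofs

Nakamura and Tsuji prove (b) by differentiating in $t$ and integrating by parts. They then combine the Brascamp–Lieb variance inequality with the matrix Cramér–Rao inequality. Part (a) is obtained in the limit $s\to0$. This method was extended to non-even functions by Cordero-Erausquin, Fradelizi and Langharst [CFL] and, in the log-concave case, by Mastrantonis [Ma].

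The simplest earlier proof I know is due to Cordero-Erausquin, Gozlan, Nakamura and Tsuji [CGNT]. It gives part (a) for log-concave $f$ only. It first establishes strict convexity and superlinearity of $-\log f_t$, after an approximation. It then derives an evolution equation for the Legendre transform and applies the Brascamp–Lieb variance inequality. A separate argument handles $t=0$.

### What is new

Fix $r\in(1,\infty]$, with conjugate exponent $r'\in[1,\infty)$. Write $e_x(y)=e^{\langle x,y\rangle}$ and define

$$
f^\bullet(x)=\|e_xf\|_{L^r}^{-r'},\qquad M(f)=\int f^\bullet .
$$

Let $\kappa$ be the value of $M$ at the one-dimensional standard Gaussian density.

For part (a), take $r=\infty$. Then $r'=1$, $\kappa=2\pi$, and $f^\bullet$ is $f^\circ$ with the infimum replaced by the essential infimum. For part (b), take $r=1/p$.

We deduce Theorem 1 from the following inequality, which to my knowledge is new.

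**Theorem 2.** *Let $n\ge0$, let $F\in L^1(\mathbb R^n\times\mathbb R)$ be even, and let $\bar F(y)=\int F(y,z)\,dz$. Then*

$$
M(F)\le\kappa\,M(\bar F).
$$

Here "even" means $F(-y,-z)=F(y,z)$, and $\mathbb R^0$ is a point of mass one. Since a convolution is a marginal, Theorem 2 gives

$$
M(f)\,M(g)\le\kappa^n M(f*g)\qquad\text{for all even } f,g\in L^1(\mathbb R^n).\tag{1}
$$

Theorem 1 is the case in which $g$ is Gaussian.

The proof uses no evolution equation, Hessian, variance inequality or Cramér–Rao inequality. It needs neither of the limits $s\to0$ and $t\to0$. Part (a) is proved in Sections 2 and 3. Part (b) needs one more one-dimensional computation, given in Section 4.

The one substantial result we quote is the **Prékopa–Leindler inequality** (see [Ga]). It says that if $g,g_1,\dots,g_N\ge0$ are measurable on $\mathbb R^n$ and

$$
g\Big(\frac{x_1+\dots+x_N}{N}\Big)\ge\prod_i g_i(x_i)^{1/N}\quad\text{for all }x_1,\dots,x_N,
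$$

then $\int g\ge\prod_i(\int g_i)^{1/N}$.

### Sources of the ideas

Applying Brunn–Minkowski across slices of the polar is the idea of the symmetrization proof of Santaló's inequality [MP]; see [BMR] for $L^r$ polars of bodies. There one averages two opposite slices, whereas here we average all the slices at once.

For $r=\infty$, Lemma 3(iii) is a well-known form of Prékopa–Leindler (see [CK]). Likewise, Lemma 4 for $r=\infty$ is the one-dimensional Santaló inequality in entropic form (compare [Fa]), and we prove it by the half-line argument of [Bal, Le]. Section 4 combines monotone transport, as in [Bar], with a covariance representation, in the spirit of [CFM].

Inequalities of the shape (1) are called Ball's inequalities in Brascamp–Lieb theory, where their connection with heat flow is known [BCCT]. A version for even log-concave functions is a main tool of [NT2].

## 2. Basic properties of $M$

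The functional $M$ ignores null sets, and $f\le g$ implies $M(f)\ge M(g)$. For $c>0$ and $T\in GL_n(\mathbb R)$,

$$
M(cf)=c^{-r'}M(f),\qquad M(f\otimes g)=M(f)M(g),\qquad M(|\det T|\,f\circ T)=M(f).\tag{2}
$$

The first two identities are immediate. The third holds because

$$
(|\det T|\,f\circ T)^\bullet(x)=|\det T|^{-1}f^\bullet(T^{-\top}x).
$$

In particular, $M(\gamma_\beta)=\kappa^n$ on $\mathbb R^n$ for every $\beta>0$.

**Lemma 3.** *Let $f$ be even. The functions $g_k$ below need not be even.*

*(i) There are $C,c>0$ such that $f^\bullet(x)\le Ce^{-c|x|}$ for all $x$.*

*(ii) If $\liminf_k g_k\ge f$ almost everywhere, then $\limsup_k M(g_k)\le M(f)$.*

*(iii) If $g=(g_1\cdots g_N)^{1/N}$, then $M(g)\ge\prod_i M(g_i)^{1/N}$.*

*Proof.* (i) Choose $\varepsilon>0$ and a bounded symmetric set $E$ of positive measure with $f\ge\varepsilon\mathbf 1_E$. For small $\delta>0$, every slab $\{y:|\langle\theta,y\rangle|<\delta\}$ with $|\theta|=1$ contains at most half of $E$. By symmetry, at least a quarter of $E$ lies in $\{\langle\theta,y\rangle\ge\delta\}$. Hence $\|e_xf\|_r\ge\varepsilon(|E|/4)^{1/r}e^{\delta|x|}$.

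(ii) The even functions

$$
\tilde g_k(y)=\inf_{j\ge k}\min\{g_j(y),\,g_j(-y),\,f(y)\}
$$

increase to $f$ almost everywhere. So $\tilde g_k^\bullet$ decreases to $f^\bullet$, and by (i) it is integrable for large $k$. Therefore $M(g_k)\le M(\tilde g_k)\to M(f)$.

(iii) Hölder's inequality gives $g^\bullet\big(\frac1N\sum_i x_i\big)\ge\prod_i g_i^\bullet(x_i)^{1/N}$. Apply Prékopa–Leindler. ∎

## 3. The proof

**Lemma 4.** *Let $h$ and $\nu$ be probability densities on $\mathbb R$. Suppose that $h$ is bounded with compact support, and that $\nu$ is even with $0<\nu(u)\le Ce^{-c|u|}$ for some $C,c>0$. Then*

$$
\int\log\frac{h^\bullet(u)}{\kappa\,\nu(u)}\;\nu(u)\,du\le0.\tag{3}
$$

The density $h$ is not assumed even. The integral converges absolutely, because $\log h^\bullet$ is Lipschitz and $\nu|\log\nu|\le C'\sqrt\nu$.

*Proof for $r=\infty$.* Translating $h$ adds a linear function to $\log h^\bullet$. Since $\nu$ is even, this does not change the integral in (3). So we may assume that $0$ is a median of $h$.

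Redefine $h$ to be zero off its Lebesgue points. Then $h(z)h^\bullet(u)\le e^{-zu}$ for all $z,u$. Prékopa–Leindler with $N=2$ therefore applies to

$$
g_1(a)=e^ah(e^a),\qquad g_2(a)=e^ah^\bullet(e^a),\qquad g(a)=e^a\exp(-e^{2a}/2),
$$

and gives

$$
\frac12\int_0^\infty h^\bullet=\int_0^\infty h\int_0^\infty h^\bullet\le\Big(\int_0^\infty e^{-z^2/2}\,dz\Big)^2=\frac\pi2 .
$$

The same bound holds on the negative half-line, so $\int h^\bullet\le2\pi=\kappa$. Jensen's inequality now gives (3). ∎

The case $r<\infty$ is proved in Section 4. The rest of this section applies to every $r$.

**Proof of Theorem 2.** The idea is to bound $\bar F$ by a geometric mean of functions $G_u$, each of which satisfies $M(G_u)=M(F)/\kappa$.

We may assume that $F$ is Borel, bounded and compactly supported. Indeed, the truncations $\min(F,k)\mathbf 1_{\{|(y,z)|\le k\}}$ have $M$-value at least $M(F)$. Their marginals increase to $\bar F$, so Lemma 3(ii) passes the inequality to the limit.

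For $u\in\mathbb R$, put

$$
F_u(y)=\|e_uF(y,\cdot)\|_{L^r(\mathbb R)}.
$$

By Fubini's theorem, $F^\bullet(x,u)=(F_u)^\bullet(x)$. The function $F^\bullet$ is even and positive, and it decays exponentially by Lemma 3(i). Hence its normalized marginal

$$
\nu(u)=\frac{1}{M(F)}\int F^\bullet(x,u)\,dx=\frac{M(F_u)}{M(F)}
$$

satisfies the hypotheses of Lemma 4. Set $G_u=(\kappa\,\nu(u))^{1/r'}F_u$. By (2),

$$
M(G_u)=M(F)/\kappa\qquad\text{for every }u.\tag{4}
$$

Fix $y$ with $\bar F(y)>0$, and let $h=F(y,\cdot)/\bar F(y)$. Then

$$
\frac{h^\bullet(u)}{\kappa\,\nu(u)}=\Big(\frac{\bar F(y)}{G_u(y)}\Big)^{r'},
$$

so Lemma 4 says that

$$
\log\bar F(y)\le\int\log G_u(y)\,\nu(u)\,du,\tag{5}
$$

with an absolutely convergent integral.

Let $u_1,u_2,\dots$ be independent samples from $\nu$, and put $g_N=(G_{u_1}\cdots G_{u_N})^{1/N}$. By (5) and the strong law of large numbers, for each $y$ we have $\liminf_N g_N(y)\ge\bar F(y)$ almost surely. By Fubini's theorem, we can fix one sample sequence for which this holds for almost every $y$. Lemma 3(ii), followed by Lemma 3(iii) and (4), gives

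$$
M(\bar F)\ge\limsup_N M(g_N)\ge M(F)/\kappa.\qquad∎
$$

**Proof of (1).** The function $F(y,w)=f(y-w)g(w)$ is even on $\mathbb R^{2n}$, and $M(F)=M(f)M(g)$ by (2). Integrate out $w_1,\dots,w_n$ one at a time, applying Theorem 2 at each step. The final marginal is $f*g$. ∎

**Proof of Theorem 1(a).** Apply (1) to $e^{nt}f(e^t\,\cdot)$ and $\gamma_{1-e^{-2t}}$. By (2), their $M$-values are $M(f)$ and $\kappa^n$, so $M(f)\le M(f_t)$. The flow is a semigroup and preserves evenness, so

$$
M(f_{t_1})\le M(f_{t_2})\qquad(0\le t_1<t_2).\tag{6}
$$

Now take $r=\infty$. We have $f_{t_1}^\circ\le f_{t_1}^\bullet$. We also have $f_{t_2}^\circ=f_{t_2}^\bullet$, because $f_{t_2}$ is continuous. Since $\int f_t$ is constant, (6) gives $v(f_{t_1})\le v(f_{t_2})$. ∎

## 4. The case $r<\infty$

The identity $e_x(y)\gamma(y)=e^{|x|^2/2}\gamma(y-x)$ gives two facts on $\mathbb R^n$:

- **(G1)** $\gamma^\bullet/\kappa^n$ is the density of $N(0,I/r')$.
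- **(G2)** $(e_x\gamma)^r/\|e_x\gamma\|_r^r$ is the density of $N(x,I/r)$.

**Proof of Lemma 4 for $r<\infty$.** Let $A\sim N(0,1/r')$, whose density is $\alpha=\gamma^\bullet/\kappa$. Given $A$, let $B\sim N(A,1/r)$. Then $B$ has density $\gamma$, and $\mathbb E[AB]=1/r'$.

Let $U$ and $V$ be nondecreasing maps such that $U(A)$ has density $\nu$ and $V(B)$ has density $h$. Then

$$
\nu(U)\,U'=\alpha,\qquad h(V)\,V'=\gamma\qquad\text{almost everywhere}.\tag{7}
$$

To see this for $V$, differentiate $\int_{-\infty}^{V(b)}h=\int_{-\infty}^b\gamma$. The chain rule applies almost everywhere, because $V$ is monotone and $V(B)$ almost surely avoids any given null set. The same argument applies to $U$. By (7), $\log U'(A)$ and $\log V'(B)$ are integrable.

*Step 1: Jensen's inequality.* By (7),

$$
\|e_uh\|_r^r=\mathbb E\big[e^{ruV(B)}h(V(B))^{r-1}\big]=\int e^{ruV(b)}\,V'(b)^{1-r}\,\gamma(b)^r\,db .
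$$

Divide by $\|e_a\gamma\|_r^r$, and use (G2) and $r/r'=r-1$:

$$
\Big(\frac{\gamma^\bullet(a)}{h^\bullet(u)}\Big)^{r-1}=\mathbb E\Big[e^{r(uV(B)-aB)}\,V'(B)^{1-r}\,\Big|\,A=a\Big].
$$

Taking logarithms and applying Jensen's inequality gives, for almost every $a$ and all $u$,

$$
\log\frac{h^\bullet(u)}{\gamma^\bullet(a)}\le\mathbb E\big[\,r'aB-r'uV(B)+\log V'(B)\,\big|\,A=a\big].
$$

Put $u=U(a)$, substitute $\gamma^\bullet=\kappa\,\nu(U)\,U'$, and average over $A$:

$$
\int\log\frac{h^\bullet}{\kappa\nu}\;\nu\,du\;\le\;1+\mathbb E\log U'(A)+\mathbb E\log V'(B)-r'\,\mathbb E[U(A)V(B)].\tag{8}
$$

*Step 2: the right side of (8) is at most zero.* We use Hoeffding's covariance identity (see [Lm]). For nondecreasing $\phi,\psi$ with $\phi(A),\psi(B)\in L^2$, it states that

$$
\operatorname{Cov}(\phi(A),\psi(B))=\iint k(a,b)\,d\phi(a)\,d\psi(b),\qquad k(a,b)=\operatorname{Cov}(\mathbf 1_{A>a},\mathbf 1_{B>b}).\tag{9}
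$$

To verify it, take an independent copy $(A^*,B^*)$ of $(A,B)$. Almost surely,

$$
\phi(A)-\phi(A^*)=\int(\mathbf 1_{A>a}-\mathbf 1_{A^*>a})\,d\phi(a),
$$

and likewise for $\psi$. Multiply the two formulas and take expectations.

We have $k\ge0$, since $\mathbf 1_{A>a}$ and $\mathbb P(B>b\mid A)$ are both nondecreasing functions of $A$. Using (9), $\mathbb E[B\mid A]=A$ and $\mathbb E[A\mid B]=B/r'$, we also get

$$
\int k(a,b)\,db=\mathbb E[\mathbf 1_{A>a}B]=\frac{\alpha(a)}{r'},\qquad
\int k(a,b)\,da=\mathbb E[A\,\mathbf 1_{B>b}]=\frac{\gamma(b)}{r'} .
$$

So $r'k$ is a probability density with marginals $\alpha$ and $\gamma$.

Since $\nu$ is even, $\mathbb E\,U(A)=0$. Apply (9), the bounds $dU\ge U'\,da$ and $dV\ge V'\,db$, and the inequality $\xi\ge1+\log\xi$:

$$
\begin{aligned}
r'\,\mathbb E[U(A)V(B)]&\ge\iint U'(a)V'(b)\;r'k(a,b)\,da\,db\\
&\ge1+\mathbb E\log U'(A)+\mathbb E\log V'(B).
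\end{aligned}
$$

Together with (8), this proves (3). ∎

Theorem 2, (1) and (6) now hold for every $r\in(1,\infty]$.

**Proof of Theorem 1(b).** Take $r=1/p$, so that $r'=e^{2s}=-qr$. Put $w=e^{-s}x$. By (G2),

$$
P_s[(f/\gamma)^r](x)=\frac{\|e_wf\|_r^r}{\|e_w\gamma\|_r^r},
$$

and the $q$-th power of this is $f^\bullet(w)/\gamma^\bullet(w)$. If $x$ has density $\gamma$, then $w$ has density $\gamma^\bullet/\kappa^n$ by (G1). Hence

$$
\big\|P_s[(f/\gamma)^{1/p}]\big\|_{L^q(\gamma)}^q=\kappa^{-n}M(f).\tag{10}
$$

Apply this identity to $f_t$ and use (6). ∎

## 5. The sharp inequalities

The sharp inequalities of [NT1] follow without letting $t\to\infty$. Integrating out all $n$ variables with Theorem 2 gives, for even $f\in L^1(\mathbb R^n)$,

$$
M(f)\le\kappa^n\Big(\int f\Big)^{-r'}.\tag{11}
$$

By (2), equality holds for centered Gaussians. Below, $p$ and $q$ are as in Theorem 1(b).

**Blaschke–Santaló.** For $r=\infty$, (11) gives $v(f)\le(2\pi)^n$.

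**Reverse hypercontractivity** [NT1, Theorem 1.5]. Let $q\le\tilde q<0<\tilde p\le p$, and let $g$ be even and bounded. Apply (10) and (11) to $f=g^p\gamma$ with $r=1/p$. With the monotonicity of power means, this gives

$$
\|P_sg\|_{L^{\tilde q}(\gamma)}\ge\|P_sg\|_{L^q(\gamma)}\ge\|g\|_{L^p(\gamma)}\ge\|g\|_{L^{\tilde p}(\gamma)}.
$$

For unbounded $g$, apply this to $\min(g,k)$ and let $k\to\infty$. The optimality of this range of exponents is a Gaussian computation in [NT0], which we do not repeat.

**Laplace transform** [NT1, Corollary 1.6]. Let $\mathfrak Lg(x)=\int e_xg$, and again take $r=1/p$. Then $\mathfrak Lg(rx)^q=(g^p)^\bullet(x)$. So for even $g\in L^p(\mathbb R^n)$, (11) gives

$$
\|\mathfrak Lg\|_q\ge(r\kappa)^{n/q}\|g\|_p,
$$

with equality for centered Gaussians.
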